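\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{Example}[equation]{Example}
\numberwithin{equation}{section}

\title[Limits of universal covers]{On the fundamental group of limits of universal covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the universal covers of closed manifolds of bounded diameter can converge, in the pointed Gromov--Hausdorff sense, to a locally contractible space that is not simply connected.
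So Zamora's semicontinuity theorem for almost homogeneous spaces does not extend to uniformly cocompact discrete actions.
We also determine the finitely generated groups that occur as fundamental groups of such limits: they are exactly the abelian ones.
\end{abstract}

\maketitle

\section{Introduction}
A standard way of studying the fundamental groups of a family of closed manifolds of bounded diameter is to pass to a Gromov--Hausdorff limit of the universal covers, together with their deck groups \cite{FY}.
It is therefore of interest to know whether such a limit is again simply connected.
For compact, semi-locally simply connected limits this is always the case; see \cite{SW}.
For non-compact limits the group actions have to enter, since long ellipsoids converge to a cylinder.
Their discreteness has to enter as well, since homogeneous metrics on $S^3$ can converge to $S^1 \times \IR^2$.

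The first general result is due to Zamora \cite{Zamora}.
He considered spaces $X_i$ with discrete groups of isometries $\Gamma_i$ such that $\diam (X_i/\Gamma_i) \to 0$ and proved that the fundamental group of any semi-locally simply connected limit is a subgroup of a quotient of $\pi_1(X_i)$ for large $i$.
In particular, simple connectivity passes to the limit.
This raises the question of whether a uniform bound on $\diam (X_i / \Gamma_i)$ is already enough.
The question has mostly been studied under a lower Ricci curvature bound; see \cite{PW} and \cite[Section~1.5]{SZ}.
In that setting Wang \cite{Wang} showed that the fundamental group of the limit is generated, up to conjugation, by loops in the orbits of a torus action.

In this paper we answer the question for geodesic spaces, and for Riemannian manifolds of every dimension $n \geq 4$, without curvature assumptions.
The answer is negative, even if the spaces are vertex-transitive $2$-complexes that agree with their limit on larger and larger balls.
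In fact, any finitely generated abelian group can appear in the limit.
On the other hand, we will see that no other finitely generated group can.
We claim no curvature bounds for our manifolds, so they do not bear on the Ricci curvature case.
\bigskip

All spaces below are proper and geodesic and all limits are taken in the pointed Gromov--Hausdorff sense.
By a \emph{polygonal complex} we mean a connected, locally finite $2$-complex whose edges have length $1$ and whose $2$-cells are regular Euclidean polygons with a bounded number of sides, attached along edge loops.
With its length metric such a complex is proper, geodesic and locally contractible, and the inclusion of its $1$-skeleton is a quasi-isometry whose constants depend only on the bound on the number of sides \cite[Chapter~I.7]{BH}.
A group of automorphisms with finite vertex stabilizers is a discrete group of isometries.

Our main result is the following.

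\begin{Theorem} \label{Thm_complexes}
Let $A$ be a finitely generated abelian group.
Then there are simply connected polygonal complexes $(X_i, p_i)$ and discrete, vertex-transitive groups $\Gamma_i \subset \Isom(X_i)$ with $\sup_i \diam (X_i/\Gamma_i) < \infty$ such that $(X_i,p_i)$ converges to a polygonal complex $(X,p)$ with
\[ \pi_1(X) \cong A. \]
Moreover, for any $R < \infty$ the balls $B(p_i,R)$ and $B(p,R)$ are isometric for large $i$.
\end{Theorem}

The groups $\Gamma_i$ have large finite vertex stabilizers.
These can be absorbed into small-scale topology, which leads to free actions on manifolds.

\begin{Theorem} \label{Thm_manifolds}
Let $A$ be a finitely generated abelian group and $n \geq 4$.
Then there are closed Riemannian $n$-manifolds $M_i$ of uniformly bounded diameter whose universal covers converge to a polygonal complex $X$ with $\pi_1(X) \cong A$.
\end{Theorem}

Taking $A = \IZ$, we see that not even the first Betti number is lower semicontinuous along such sequences.

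The third theorem is a converse.
It does not require the groups to be discrete.

\begin{Theorem} \label{Thm_abelian}
Let $(X_i,p_i)$ be simply connected spaces with closed subgroups $\Gamma_i \subset \Isom(X_i)$ such that $\diam(X_i/\Gamma_i) \leq D < \infty$.
Suppose that $(X_i,p_i)$ converges to a semi-locally simply connected space $(X,p)$.
If $\pi_1(X)$ is finitely generated, then it is abelian.
\end{Theorem}

Together, these theorems give a classification.

\begin{Corollary} \label{Cor_classification}
For a finitely generated group $A$ and any $n \geq 4$ the following are equivalent:
\begin{enumerate}
\item $A$ is abelian.
\item $A$ is the fundamental group of a semi-locally simply connected limit of universal covers of closed Riemannian $n$-manifolds of diameter $\leq 1$.
\item $A$ is the fundamental group of a semi-locally simply connected limit of simply connected spaces $X_i$ with $\diam (X_i / \Isom(X_i)) \leq 1$.
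\end{enumerate}
\end{Corollary}

Neither the finite generation nor the diameter bound can be dropped from Theorem~\ref{Thm_abelian}.

\begin{Example}
Take $X_i$, $\Gamma_i$ from Theorem~\ref{Thm_complexes} and let $H_i \subset \Gamma_i$ be a vertex stabilizer.
Glue copies of $X_i$ at their vertices in a tree-like pattern, so that each vertex lies in exactly two copies.
The result is simply connected and the amalgam $\Gamma_i *_{H_i} \Gamma_i$ acts on it vertex-transitively, with finite stabilizers.
The limit is a tree of copies of $X$, whose fundamental group is the free product of infinitely many copies of $A$.
\end{Example}

\begin{Example}
Consider metrics on $S^2$ with three cylindrical fingers whose lengths tend to infinity.
They converge to a pair of pants with cylindrical ends, whose fundamental group is free of rank $2$.
\end{Example}

The complexes $X_i$ are built from a single complex by changing signs in some of the attaching maps.
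On any ball of moderate size the pattern of signs can be removed by an automorphism, but globally it cannot, and this kills a short loop.
The pattern comes from an infinitely generated intersection of two finitely generated subgroups of $F_2 \times F_2$.
The closest earlier construction known to us is that of de la Salle and Tessera \cite{dlST}, who used sign twists along subgroups that are not finitely presented, for example in $F_2 \times F_2$, to produce distinct, large-scale simply connected vertex-transitive graphs with isometric large balls.
Here the twist has to change the fundamental group and it has to be compatible with a discrete transitive group.
Discrete groups with bounded quotients and unbounded stabilizers are familiar from tree lattices \cite{BK}, and the group $W \rtimes \Lambda$ underlying our complexes is a graph-wreath product in the sense of \cite{KM}.
\bigskip

\section{Proofs}
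Throughout this section, $F$ is the free group on $a,b$ and $T$ is its Cayley tree.
For $d \in \{a,b\}$ we call the edge from $x$ to $xd$ a \emph{$d$-edge} with initial vertex $x$.
We write $|x|$ for the word length and $h : F \to \IZ$ for the \emph{height,} the homomorphism with $h(a) = h(b) = 1$.
Set
\[ \Lambda := F \times F, \qquad N_d := \big\{ (g, d^{h(g)}) \; : \; g \in F \big\}, \qquad \CC := \Lambda/N_a \sqcup \Lambda/N_b. \]
Then $N_d$ is freely generated by $(a,d), (b,d)$ and
\[ N_a \cap N_b = \ker h \times \{ 1 \}. \]
Let $B$ be the contractible complex obtained from $T \times T$ by cutting each square along its diagonal from $(x,y)$ to $(xc,yd)$, where $c,d \in \{a,b\}$.
Its vertex set is $\Lambda$, and $\Lambda$ acts on it from the left.
Each coset $C = \la N_d \in \CC$ is the vertex set of a tree $T_C \subset B$, whose edges are the diagonals given by the generators $(a,d), (b,d)$.
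\bigskip

We begin with the construction of the complexes.

\begin{proof}[Proof of Theorem~\ref{Thm_complexes}.]
For the trivial group we can take a constant sequence.
If the theorem holds for two groups, then it holds for their product, by taking the $2$-skeleta of the product complexes.
So we may assume that $A = \IZ/q\IZ$, where $q = 0$ or $q \geq 2$.

Consider the right-angled Artin group
\[ W := \big\langle v_C, \; C \in \CC \;\; \big| \;\; [v_{\la N_a}, v_{\la N_b}] = 1, \; \la \in \Lambda \big\rangle \]
and let $S$ be its Cayley graph with respect to the generators $v_C$.
Let $Z$ be the complex obtained from $W \times B$ by attaching, for each $w \in W$ and $C \in \CC$, a strip $[0,1] \times T_C$ that joins $\{w\} \times T_C$ to $\{ w v_C \} \times T_C$.
Its vertex set is $W \times \Lambda$ and its $2$-cells are triangles and squares.
It is locally finite, because each $\la \in \Lambda$ lies in only two of the trees $T_C$.
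Since $B$ and all $T_C$ are contractible, collapsing them gives a homotopy equivalence
\begin{equation} \label{eq_Z_S}
 Z \longrightarrow S.
\end{equation}
For each vertex $(w,\la)$ and $\alpha, \beta \in \{ \pm 1\}$ let $\ell_{\alpha\beta}(w,\la)$ be the edge loop based at $(w,\la)$ along which $\la$ is constant and whose image in $S$ spells
\[ v_{\la N_a}^{\alpha} \, v_{\la N_b}^{\beta} \, v_{\la N_a}^{-\alpha} \, v_{\la N_b}^{-\beta}. \]

Let $Q$ be a circle with one vertex and one edge $z$, to which we attach a $2q$-gon along $z^{2q}$ if $q \neq 0$.
So $\pi_1(Q) = \IZ/2q\IZ$.
Given any function $s : \Lambda \to \{ \pm 1 \}$, we define a polygonal complex $Y_s$ by taking the $2$-skeleton of $Z \times Q$ and attaching a pentagon along each of the loops
\begin{equation} \label{eq_pentagons}
 \ell_{\alpha\beta}(w,\la) \, z^{\alpha \beta s(\la)}, \qquad (w,\la) \in W \times \Lambda, \quad \alpha, \beta \in \{ \pm 1 \}.
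\end{equation}

\begin{Claim} \label{Cl_pi1}
\begin{enumerate}[label=(\alph*)]
\item If $s \equiv 1$, then $\pi_1(Y_s) \cong \IZ/2q\IZ$.
\item There is a surjection $\pi_1(Z \times Q) \to \IZ/2\IZ$, independent of $s$, that descends to $\pi_1(Y_s)$ for every $s$.
\item If $s$ is not constant on $N_a \cap N_b$, then $\pi_1(Y_s) \cong \IZ/2\IZ$.
\end{enumerate}
\end{Claim}

\begin{proof}
By \eqref{eq_Z_S} we have $\pi_1(Z \times Q) = \pi_1(S) \times \langle z \rangle$.
The images of the loops $\ell_{11}(w,\la)$ in $S$ are the translates of the defining relators of $W$, so they normally generate $\pi_1(S)$.
Hence the quotient of $\pi_1(Y_s)$ by the central subgroup $\langle z \rangle$ is trivial.
In other words, $\pi_1(Y_s)$ is generated by $z$.

Map $W$ to $\IZ^2$ by sending $v_C$ to $(1,0)$ if $C \in \Lambda/N_a$ and to $(0,1)$ if $C \in \Lambda/N_b$.
This extends to a map from $S$ to the square grid.
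For a loop $c$ in $S$ let $\Theta(c) \in \IZ$ be the signed area enclosed by its image.
Then $\Theta$ is a homomorphism on $\pi_1(S)$ and $\Theta(\ell_{\alpha\beta}(w,\la)) = \alpha\beta$.
The homomorphism
\[ \pi_1(S) \times \langle z \rangle \longrightarrow \IZ/2q\IZ, \qquad (c, z^k) \longmapsto k - \Theta(c) \]
sends $z$ to $1$ and the loop \eqref{eq_pentagons} to $\alpha\beta (s(\la) - 1)$.
This number vanishes if $s \equiv 1$ and it is always even, which proves (a) and (b).

Finally, suppose that $s(\la) \neq s(\la')$ for some $\la, \la' \in N_a \cap N_b$.
The loops $\ell_{11}(1,\la)$ and $\ell_{11}(1,\la')$ have the same image in $S$, so they are freely homotopic in $Z$.
By \eqref{eq_pentagons} it follows that $z = z^{-1}$ in $\pi_1(Y_s)$.
Together with (b) this gives (c).
\end{proof}

Let $\widehat Y_s \to Y_s$ be the connected double cover determined by Claim~\ref{Cl_pi1}(b).
Its fundamental group is isomorphic to $A$ in case (a) and trivial in case (c).
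Next, we give a criterion for $\widehat Y_s$ to have enough symmetries.

\begin{Claim} \label{Cl_group}
Let $E$ be a finite, $\Lambda$-invariant group of functions $\CC \to \{ \pm 1\}$.
Suppose that for every $\mu \in \Lambda$ there is an $\eps \in E$ such that
\begin{equation} \label{eq_gauge}
 s(\mu\la) = \eps(\la N_a) \, \eps(\la N_b) \, s(\la) \qquad \text{for all} \quad \la \in \Lambda.
\end{equation}
Then $\widehat Y_s$ has a vertex-transitive group of automorphisms with finite vertex stabilizers.
\end{Claim}

\begin{proof}
For any $\mu \in \Lambda$ and $\eps \in E$ the assignment $v_C \mapsto v_{\mu C}^{\eps(C)}$ defines an automorphism $\theta_{\mu,\eps}$ of $W$.
For any $w_0 \in W$ the map
\begin{equation} \label{eq_automorphism}
 (w,\la) \longmapsto \big( w_0 \, \theta_{\mu,\eps}(w), \mu\la \big)
\end{equation}
extends to an automorphism of $Z$, which sends the strips over $T_C$ to strips over $T_{\mu C}$.
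We let it act trivially on $Q$.
Since $E$ is a $\Lambda$-invariant group, these maps form a group.
The vertex $(1,1)$ is sent to $(w_0,\mu)$, so its stabilizer is finite.

The map \eqref{eq_automorphism} takes $\ell_{\alpha\beta}(w,\la)$ to $\ell_{\alpha'\beta'}(w_0 \theta_{\mu,\eps}(w), \mu\la)$, where $\alpha' = \eps(\la N_a) \alpha$ and $\beta' = \eps(\la N_b)\beta$.
If \eqref{eq_gauge} holds, then $\alpha'\beta' s(\mu\la) = \alpha\beta s(\la)$, so the map permutes the based loops \eqref{eq_pentagons}.
The subgroup of all maps \eqref{eq_automorphism} that permute these loops is therefore vertex-transitive, and it acts on $Y_s$.
As $\pi_1(Y_s)$ is cyclic, it has only one subgroup of index $2$, so every automorphism of $Y_s$ lifts to $\widehat Y_s$.
The group of all lifts of our subgroup has the desired properties.
\end{proof}

It remains to choose the signs.

\begin{Claim} \label{Cl_signs}
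For every integer $m \geq 1$ there is a function $s_m : \Lambda \to \{\pm 1\}$ such that:
\begin{enumerate}[label=(\alph*)]
\item $s_m(x,y) = 1$ whenever $|x| < m$.
\item $s_m$ is not constant on $N_a \cap N_b$.
\item $s_m$ satisfies the hypothesis of Claim~\ref{Cl_group} for some $E$.
\end{enumerate}
\end{Claim}

\begin{proof}
For $d \in \{a,b\}$, $j \in \IZ/2m\IZ$ and $x \in F$ let $f^d_j(x) \in \IZ/2\IZ$ be the number of $d$-edges on a path in $T$ from $1$ to $x$ whose initial vertex has height $j$ modulo $2m$.
Since $T$ is a tree, this does not depend on the path, and we have
\begin{equation} \label{eq_cocycle}
 f^d_j(gx) = f^d_j(g) + f^d_{j - h(g)}(x).
\end{equation}
So the functions $f^d_j$ and $h$ define a homomorphism from $F$ to the finite wreath product $(\IZ/2\IZ)^2 \wr \IZ/2m\IZ$.
Call its kernel $F'$.
Let $E$ be the group of all functions $\CC \to \{ \pm 1\}$ that are invariant under $F' \times F'$.
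It is finite and $\Lambda$-invariant, because $F' \times F'$ is a normal subgroup of finite index.
Set
\[ s_m(x,y) := (-1)^{f^b_{h(x)+m}(x)}. \]

If $|x| < m$, then all heights along the geodesic from $1$ to $x$ differ from $h(x)$ by less than $m$.
This shows (a).
The element $x = a^m b a^{-m-1}$ has $h(x) = 0$ and $f^b_m(x) = 1$.
So $s_m(x,1) = -1$, while $s_m(1,1) = 1$.
This shows (b).

To see (c), fix $\mu = (g,g')$ and define $\varphi : \IZ/2m\IZ \to \IZ/2\IZ$ by $\varphi(j) := f^b_{h(g)+j+m}(g)$.
By \eqref{eq_cocycle} we have, for all $\la = (x,y)$,
\begin{equation} \label{eq_defect}
 s_m(\mu\la) = (-1)^{\varphi(h(x))} s_m(\la).
\end{equation}
Write $k := h(x) - h(y)$ and set
\[ e_d(\la) := \sum_{j \in \IZ/2m\IZ} \big( \varphi(k+j+1) - \varphi(k+j) \big) f^d_j(y) \in \IZ/2\IZ. \]
The sum $e_a(\la) + e_b(\la)$ has one term for each edge of a path from $1$ to $y$.
It telescopes to $\varphi(k + h(y)) - \varphi(k)$, so
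\begin{equation} \label{eq_telescope}
 e_a(\la) + e_b(\la) + \varphi(k) = \varphi(h(x)).
\end{equation}
Right multiplication of $\la$ by an element of $N_d$ preserves $k$ and multiplies $y$ by a power of $d$.
Thus $e_b$ is constant on each coset $\la N_a$ and $e_a$ is constant on each coset $\la N_b$.
So we can define $\eps : \CC \to \{ \pm 1 \}$ by
\[ \eps(\la N_a) := (-1)^{e_b(\la) + \varphi(k)}, \qquad \eps(\la N_b) := (-1)^{e_a(\la)}. \]
Left multiplication by $F' \times F'$ changes neither $f^d_j(y)$ nor the residue of $k$ modulo $2m$, so $\eps \in E$.
Now \eqref{eq_gauge} follows from \eqref{eq_defect} and \eqref{eq_telescope}.
\end{proof}
\medskip

Let $X_i := \widehat Y_{s_i}$ and let $X := \widehat Y_s$ for $s \equiv 1$.
By the three claims, $X_i$ is simply connected and carries a discrete, vertex-transitive group $\Gamma_i$, while $\pi_1(X) \cong A$.
The cells of $X_i$ have uniformly bounded diameter, so the same is true of $X_i/\Gamma_i$.

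By Claim~\ref{Cl_pi1}(b), all these complexes arise from the same double cover of the $2$-skeleton of $Z \times Q$ by attaching pentagons.
Let $p_i = p$ be a vertex over $(1,1)$.
By Claim~\ref{Cl_signs}(a), the complexes $X_i$ and $X$ differ only in pentagons whose vertices lie over points $(w,(x,y))$ with $|x| \geq i$.
Since $|x|$ changes by at most $1$ along any edge, these pentagons have distance at least $i$ from $p$ in the $1$-skeleton.
So their distance from $p$, both in $X_i$ and in $X$, tends to infinity.
Once it exceeds $3R$, the balls $B(p_i,R)$ and $B(p,R)$ are isometric.
\end{proof}
\bigskip

We now turn to the converse.
The point is that the groups $\pi_1(X,x)$ form a local system that can be recognized on balls of a fixed radius and can therefore be transplanted to $X_i$.

\begin{proof}[Proof of Theorem~\ref{Thm_abelian}.]
After passing to a subsequence, the triples $(X_i,p_i,\Gamma_i)$ converge in the equivariant Gromov--Hausdorff sense to a triple $(X,p,G)$ with $\diam(X/G) \leq D$; see \cite[Section~3]{FY}.
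Since $G$ is cocompact and $X$ is semi-locally simply connected, there is a $\rho \in (0,\frac1{10})$ such that every loop in $X$ of diameter $\leq 100\rho$ is contractible.
For $x,y \in X$ with $d(x,y) \leq 10\rho$ let
\[ \iota_{x,y} : \pi_1(X,x) \longrightarrow \pi_1(X,y) \]
be the isomorphism given by any minimizing geodesic.
These maps commute with isometries and satisfy $\iota_{y,z} \circ \iota_{x,y} = \iota_{x,z}$ whenever all three are defined.
We omit the subscripts when they are clear.
Choose $L > D$ such that $\pi_1(X,p)$ is generated by loops in $B(p,L)$.

\begin{Claim} \label{Cl_close}
If $g, g' \in G$ are $\rho$-close on $B(p,L+2)$, then $g'_* = \iota \circ g_*$ on $\pi_1(X,x)$ for all $x \in B(p,L+2)$.
\end{Claim}

\begin{proof}
The group $\pi_1(X,x)$ is generated by loops $c$ in $B(p,L+2)$.
Cut $c$ into arcs of diameter $\leq \rho$ and join the corresponding division points of $g \circ c$ and $g' \circ c$ by geodesics.
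The resulting quadrilaterals are contractible.
\end{proof}

Set $R := 3L+5$ and $\delta := \rho/10$ and fix some large $i$.
By the equivariant convergence there is a map $\phi : X_i \to X$ with $\phi(p_i) = p$ that has distortion $\leq \delta$ on $B(p_i,2R)$ and satisfies the following:
\begin{enumerate}[label=(\roman*)]
\item Every point of $B(p,L+2)$ is $\delta$-close to a point of $\phi(B(p_i,L+3))$.
\item For every $\eta \in \Gamma_i$ with $d(\eta p_i,p_i) \leq R$ there is a $g_\eta \in G$ such that $\phi \circ \eta$ and $g_\eta \circ \phi$ are $\delta$-close on $B(p_i,R)$.
\end{enumerate}

The open sets $U_\gamma := \gamma^{-1} B(p_i,L+1)$, $\gamma \in \Gamma_i$, cover $X_i$.
Let $\LL_\gamma$ be the local system on $U_\gamma$ whose stalk at $x$ is $\pi_1(X,\phi(\gamma x))$ and whose stalks over any set of diameter $\leq \rho$ are identified via $\iota$.

\begin{Claim}
The $\LL_\gamma$ can be glued to a local system $\LL$ on $X_i$.
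\end{Claim}

\begin{proof}
If $x \in U_\gamma \cap U_{\gamma'}$, then $\eta := \gamma'\gamma^{-1}$ moves $p_i$ by at most $2L+2$.
So by (ii) we can define
\[ \tau_{\gamma'\gamma} := \iota \circ (g_\eta)_* : \pi_1(X,\phi(\gamma x)) \longrightarrow \pi_1(X,\phi(\gamma' x)). \]
By the properties of $\iota$, this is an isomorphism of local systems over $U_\gamma \cap U_{\gamma'}$.
Suppose that $x \in U_{\gamma''}$ as well and let $\eta' := \gamma'' \gamma'^{-1}$.
For $\xi \in B(p,L+2)$ choose $y \in B(p_i,L+3)$ with $d(\xi,\phi(y)) \leq \delta$.
Then $\eta y \in B(p_i,R)$, and (ii) gives
\[ d \big( g_{\eta'} g_\eta \xi, \phi(\eta'\eta y) \big) \leq 3\delta, \qquad d \big( g_{\eta'\eta} \xi, \phi(\eta'\eta y) \big) \leq 2\delta. \]
So Claim~\ref{Cl_close} applies to $g_{\eta'} g_\eta$ and $g_{\eta'\eta}$.
It shows that $\tau_{\gamma''\gamma'} \circ \tau_{\gamma'\gamma} = \tau_{\gamma''\gamma}$.
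\end{proof}

Let $c$ be a loop in $B(p,L)$ based at $p$ and cut it into arcs of diameter $\leq \delta$.
By (i) there are points $p_i = x_0, x_1, \ldots, x_k = p_i$ whose images under $\phi$ are $\delta$-close to the division points.
Joining them by geodesics gives a loop $c'$ in $U_1$.
The monodromy of $\LL$ along $c'$ is the automorphism of $\pi_1(X,p)$ induced by the broken geodesic through $\phi(x_0), \ldots, \phi(x_k)$.
This broken geodesic is homotopic to $c$, so the monodromy is conjugation by $[c]$.
But $X_i$ is simply connected, so the monodromy is trivial.
Hence $\pi_1(X,p)$ is generated by central elements.
\end{proof}
\bigskip

For Theorem~\ref{Thm_manifolds}, apply Lemma~\ref{Lem_manifold} below to the spaces $X_i$ and groups $\Gamma_i$ from Theorem~\ref{Thm_complexes}, with $r = r_i \to 0$.
The universal covers $\td M_i$, pointed at points whose images under $\psi$ are $Cr_i$-close to $p_i$, have the same limit as $(X_i,p_i)$.
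The diameters of the $M_i$ are bounded by the equivariance of $\psi$.
In Corollary~\ref{Cor_classification}, the implication $(1) \Rightarrow (2)$ is Theorem~\ref{Thm_manifolds} after rescaling, $(2) \Rightarrow (3)$ is clear and $(3) \Rightarrow (1)$ is Theorem~\ref{Thm_abelian}.

\appendix
\section{Passing from complexes to manifolds} \label{appendix}
It is well known that compact geodesic spaces can be approximated by Riemannian manifolds \cite{Cassorla, FO}.
We need an equivariant version in which an action with finite stabilizers is replaced by a free action on a simply connected manifold, so we include a proof.
Below, $C$ denotes a universal constant.

\begin{Lemma} \label{Lem_manifold}
Let $X$ be a simply connected space, let $\Gamma \subset \Isom(X)$ be discrete and cocompact and let $n \geq 4$, $r \in (0,\frac1{10})$.
Then there are a closed Riemannian $n$-manifold $M$ with $\pi_1(M) = \Gamma$, a $\Gamma$-invariant subset $P \subset \td M$ and an equivariant map $\psi : P \to X$ such that $P$ and $\psi(P)$ are $Cr$-dense and
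\[ \big| d_{\td M}(x,y) - d_X(\psi(x),\psi(y)) \big| \leq Cr \big( 1 + d_X(\psi(x),\psi(y)) \big) \qquad \text{for all} \quad x,y \in P. \]
\end{Lemma}

\begin{proof}
We proceed in four steps.
\begin{enumerate}[label=\arabic*., leftmargin=*]
\item Choose a finite set $V \subset X$ such that $\Gamma V$ is $r^2$-dense and set $P := \Gamma \times V$, $\psi(\gamma,v) := \gamma v$.
Write $d(x,y) := d_X(\psi(x),\psi(y))$.
Let $\GG$ be the metric graph with vertex set $P$ that has one edge of length $\max \{ d(x,y), r^2 \}$ for each ordered pair of distinct $x,y \in P$ with $d(x,y) \leq 3r$.
Then $\Gamma$ acts freely on $\GG$ and the quotient is a finite graph.
Cutting a geodesic of $X$ into pieces of length $\leq r$ shows that on $P$
\begin{equation} \label{eq_graph}
 d \leq d_\GG \leq (1+2r) d + 2r^2.
\end{equation}

\item The group $\pi_1(\GG)$ is normally generated by edge loops with at most four edges.
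Indeed, modulo such loops any edge can be replaced by at most three edges of length $\leq r + 2r^2$.
A loop made of such edges gives a broken geodesic in $X$, which bounds a disk.
Triangulate this disk so finely that the image of each triangle has diameter $\leq r^2$.
To each vertex assign a point of $P$ whose image is $r^2$-close, keeping the original vertices.
The points assigned to any one triangle, or to any one of the original edges, are pairwise equal or adjacent in $\GG$.
So the loop is a product of conjugates of loops with at most three edges.

\item Replace each edge of $\GG/\Gamma$ of length $\ell$ by a cylinder $S^{n-1}(\eta) \times [0,\ell]$ and each vertex by a sphere with holes, with a fixed metric scaled by $\eta$.
We obtain a closed, orientable manifold $M_0$ and a $1$-Lipschitz map $M_0 \to \GG/\Gamma$ that is an isomorphism on fundamental groups.
Mark a point in each vertex piece and identify $P$ with the set of lifts of these points in the $\Gamma$-cover of $M_0$.
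If $\eta$ is small, then every point of $M_0$ is $3r$-close to a marked point, and we can fix for each edge a corresponding path of length $\leq (1+r)\ell$ between marked points.

By Step~2 and general position, the kernel of $\pi_1(M_0) \to \Gamma$ is normally generated by finitely many disjoint, embedded circles of length $\leq 15r$ that avoid the fixed paths and marked points.
Choose disjoint tubular neighborhoods $S^1 \times D^{n-1}$ of these circles that still avoid them.
If the tubes are thin enough, then the boundary $\Sigma$ of each tube has intrinsic diameter $\leq 10r$, and the intrinsic distance between two points of $\Sigma$ is at most twice their distance within the tube.

\item Replace each tube by a metric collar $\Sigma \times [0,10r]$ followed by a copy of $D^2 \times S^{n-2}$.
On the latter we extend the metric in such a way that every point is $r$-close to the boundary; this can be achieved by shrinking any extension outside of a thin neighborhood of the boundary.
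The result is a closed manifold $M$ with a continuous Riemannian metric.
Since $n \geq 4$, we have $\pi_1(M) = \Gamma$, and $\td M$ is obtained by performing the same operation on all lifts of the tubes to the $\Gamma$-cover of $M_0$.
By Step~3 the set $P$ is $Cr$-dense in $\td M$.

A path through an inserted piece with endpoints on $\Sigma$ can be replaced by a path in $\Sigma$ that is not longer.
If it stays in the collar, then we can project it, and otherwise its length is at least $20r$.
Together with the fixed paths, this shows that on $P$
\[ d_\GG \leq d_{\td M} \leq (1+r) d_\GG. \]
The lemma follows from this and \eqref{eq_graph}, after replacing the metric on $M$ by a smooth metric that is $(1+r)$-bilipschitz to it. \qedhere
\end{enumerate}
\end{proof}

\end{document}
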